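# Energetic cost of recursive feedback control in finite time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A feedback rule fixes how the new state of a controller depends on the controlled system and on the controller's own previous state. Known bounds on the work of a controller update, including the finite-time bounds from optimal transport, see only the first dependence. We determine the cost of the second for a one-dimensional overdamped controller, minimizing over all control potentials. For Gaussian states we obtain the minimum work in closed form, as a function of the update's duration and of the correlation it retains. The formula holds for every correlation once the update lasts about 3.6 relaxation times, and in explicit ranges for shorter updates. For non-Gaussian states we find the exact cost of slow updates, and a speed limit whose constant is sharp for fast ones. A feedback-cooling engine illustrates the results.

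## I. Introduction

Information engines use feedback to draw work from thermal noise, and the second law requires their controllers to pay for this gain [1–3]. Ehrich, Still, and Sivak [4] made the payment explicit by treating the controller as a Brownian degree of freedom driven by a potential. They showed that an update costs at least $k_\mathrm{B}T$ times the drop in the controller's conditional entropy, and that a quasistatic protocol attains this cost. They named two extensions: updates of finite duration, and recursive rules, in which the new controller state depends on the old one.

Optimal transport has since answered the first question when only the distributions before and after the update are prescribed. The least entropy production is then set by a Wasserstein distance [5,6], as exploited for bit erasure in [7]. Nakazato and Ito [8] extended this bound to subsystems. Kamijima, Takatsu, Funo, and Sagawa [9] found the attainable minimum for measurement and feedback, and later work also optimizes the final distribution [10].

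A feedback rule, however, is a transition probability, which two distributions do not determine. The transport protocol retains one particular amount of memory of the old state, so it cannot implement a rule that retains less. Prescribed transition probabilities have been studied for discrete systems, with hidden states as the resource [11]. Dissipation is also known to constrain correlation times and time averages [12,13]. Neither line of work gives the least work of a controller update.

Here we minimize the work at given duration and given retained memory. The difficulty is that a potential can imprint arbitrarily fine structure on the controller's distribution at almost no cost, and this structure affects how fast memory decays. We handle it with an inequality that is linear in the controller's quantile function.

Section II sets up the model, derives three lower bounds, and gives protocols that reach them. Section III applies the results to feedback cooling.

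## II. Model of recursive feedback controller

We adopt the setting of [4], with $k_\mathrm{B}T=1$. In cycle $k$, the system stays at $x_k=x$ while a control potential $V_\mathrm{c}$ takes the controller from $z_{k-1}$ to $z_k$, in time $\tau$ and at mobility $\nu$. Reference [4] reaches its bound as $\theta:=\nu\tau\to\infty$, whereas we keep $\theta$ finite. Absorbing the mobility into time gives

$$dZ_t=F(Z_t,t)\,dt+\sqrt2\,dW_t,\qquad F=-\partial_zV_\mathrm{c}(x,z;t),\qquad 0\le t\le\theta. \tag{1}$$

A *protocol* is any force that is smooth in $z$, piecewise smooth in $t$, and grows at most linearly in $|z|$. It must carry the density $p(z,t)$ from $p_i=p(z_{k-1}|x)$ to $p_f=p(z_k|x)$. These have means $m_i,m_f$ and standard deviations $s_i,s_f$, and we write $\Delta m=m_f-m_i$.

### A. Additional work and retained memory

The additional work needed to run the controller equals the heat it releases [4]. By the entropy balance [14], its average is

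$$W^{\rm add}_k=H[Z_{k-1}|X_k]-H[Z_k|X_k]+\int dx\,p(x)\,\Sigma,\qquad \Sigma=\int_0^\theta\mathbb E[v^2]\,dt, \tag{2}$$

where $v=F-\partial_z\ln p$. The bound of [4] is $\Sigma\ge0$. The potential can be chosen separately for each $x$, so we fix $x$ and minimize $\Sigma$.

Let $\varphi$ and $\Phi$ be the standard Gaussian density and distribution function. We write $\langle f\rangle=\int f\varphi\,d\xi$, $\langle f,g\rangle=\langle fg\rangle$, and $\|f\|^2=\langle f^2\rangle$. Primes and dots denote derivatives in $\xi$ and $t$. The adjoint of $\partial_\xi$ is $\mathcal Af=\xi f-f'$, and $\|\mathcal Af\|^2=\|f\|^2+\|f'\|^2$.

Let $Q(\xi,t)$ be the increasing map that sends $\varphi$ to $p(\cdot,t)$. The continuity equation gives $\dot Q=v(Q,t)$, so

$$\Sigma=\int_0^\theta\|\dot Q\|^2dt\ \ge\ \frac{\mathcal W^2}{\theta},\qquad \mathcal W=\|Q_f-Q_i\|. \tag{3}$$

This is the Wasserstein bound [6,9]. Only the straight path from $Q_i$ to $Q_f$ attains it.

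We call a smooth map *regular* if $Q'$ lies between two positive constants and $Q''$ grows at most linearly. We assume that $Q_i$ and $Q_f$ are regular, which covers Gaussians and finite Gaussian mixtures. Every polygonal path with regular vertices is then realized by the protocol

$$F(Q,t)=\dot Q-\xi/Q'-Q''/Q'^2 . \tag{4}$$

Let $\hat\rho$ be the correlation coefficient of $Z_0$ and $Z_\theta$. For $0<\rho<1$, define

$$\Sigma_{\min}(\rho)=\inf\{\Sigma:\ \hat\rho\le\rho\}. \tag{5}$$

Every implementation of a rule with correlation $\rho$ costs at least $\Sigma_{\min}(\rho)$. The main example is the linear recursive rule for Gaussian states,

$$z_k=m_f+\rho\,\frac{s_f}{s_i}(z_{k-1}-m_i)+s_f\sqrt{1-\rho^2}\;\eta_k, \tag{6}$$

with independent standard Gaussian noise $\eta_k$.

### B. Dynamics of the controller's memory

We describe what the controller remembers by

$$h(\xi,t)=\mathbb E\Big[\frac{Z_0-m_i}{s_i}\,\Big|\,Z_t=Q(\xi,t)\Big],\qquad M(\xi,t)=\int_\xi^\infty h\varphi\,d\xi .$$

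Integration by parts gives

$$\hat\rho=\frac1{s_f}\int M(\xi,\theta)\,Q_f'(\xi)\,d\xi . \tag{7}$$

By the Karlin–McGregor theorem [15], the transition density of a one-dimensional diffusion has nonnegative $2\times2$ minors when its initial and final points are ordered. The posterior of $Z_0$ therefore increases with $Z_t$ in the likelihood-ratio order, so $h$ is nondecreasing. As a function of $u=\Phi(\xi)$, the profile $M$ has slope $-h$. It is thus concave, and it vanishes at $u=0$ and $u=1$.

The product $hp$ solves the Fokker–Planck equation, with current $vhp-p\,\partial_zh$. Its flux through the point $Q$, which moves at velocity $v$, is

$$\dot M=-p\,\partial_zh=\frac{\varphi^2}{Q'^2}\,\partial_u^2M\le0 . \tag{8}$$

The strong maximum principle gives $M>0$. For $\psi=\ln(M/\varphi)$, Eq. (8) reads

$$Q'^2\dot\psi=\psi''-\xi\psi'+\psi'^2-1 .$$

Any two functions $\chi,\zeta$ satisfy $\chi^2Q'^2\ge2\zeta\chi Q'-\zeta^2$. Since $\dot\psi\le0$, it follows that

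$$(2\zeta\chi Q'-\zeta^2)\,\dot\psi\ \ge\ \chi^2\,(\psi''-\xi\psi'+\psi'^2-1). \tag{9}$$

The left side is linear in $Q'$. Integration by parts can therefore move the $\xi$ derivative off $Q$, leaving only quantities that $\Sigma$ controls.

We need two more facts. Concavity gives $|\partial_uM|\le M/\min(u,1-u)$. Together with $\varphi(\xi)/\Phi(-|\xi|)\le1+|\xi|$, this yields, for every protocol,

$$|\psi'|\le1+2|\xi| . \tag{10}$$

Also, along trajectories $h$ is a continuous square-integrable reverse martingale, with quadratic variation $2(\partial_zh)^2dt$. Hence

$$\frac{d}{dt}\|h\|^2=-2\,\mathbb E[(\partial_zh)^2]. \tag{11}$$

### C. Minimum additional work for Gaussian states

Let $p_i$ and $p_f$ be Gaussian, so that $\mathcal W^2=\Delta m^2+(s_f-s_i)^2$. Intermediate distributions are unrestricted. Define

$$\Theta=\frac{\theta}{s_is_f},\qquad\Lambda=\ln\frac1\rho,\qquad a(\alpha)=2-2\cos\alpha-\alpha\sin\alpha,\qquad g(\alpha)=\frac{\alpha}{\sin\alpha}.$$

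Here $\Theta$ is the duration in units of the geometric mean of the relaxation times $s_i^2$ and $s_f^2$. On $[0,\pi)$, the function $a$ increases from 0 to 4 and $g$ increases from 1 to $\infty$, with $dg/da=1/\sin^2\alpha$.

For $\Lambda\le\Theta$ the transport protocol forgets enough (Sec. II F). For $\Lambda>\Theta$, fix $\alpha$ by $g(\alpha)=\Lambda/\Theta$. We will show that

$$\boxed{\ \Sigma_{\min}(\rho)=\frac{\mathcal W^2+s_is_f\,(2-2\cos\alpha-\alpha\sin\alpha)}{\theta}\ } \tag{12}$$

whenever

$$\text{(i)}\ \ \Theta\ge\sqrt2\,\min(\alpha,8/\pi)\qquad\text{or}\qquad\text{(ii)}\ \ \Theta\Lambda\ge81/2 . \tag{13}$$

Condition (i) covers every $\rho$ once $\Theta\ge8\sqrt2/\pi\approx3.6$. Condition (ii) covers every duration once $\rho$ is small enough. This subsection proves the lower bound.

*A bound on forgetting.* Write $Q=m+r(\xi+y)$, where $m=\langle Q\rangle$, $r=\langle Q,\xi\rangle=\langle Q'\rangle>0$, and $y$ is orthogonal to $1$ and $\xi$. The function $y$ measures the departure from Gaussian shape and vanishes at both ends of the protocol. Also, $\psi(\cdot,0)=0$.

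Following an idea of Nash [16], we track the Gaussian average of the logarithm $\psi$. Put $\chi=1$ and $\zeta=r$ in (9), divide by $r^2$, average, and integrate by parts in $\xi$ and $t$:

$$\langle\psi(\cdot,\theta)\rangle\ge\int_0^\theta\Big[\frac{\|\psi'\|^2-1}{r^2}+2\langle\dot y,\mathcal A\psi\rangle\Big]dt .$$

No terms arise at infinite $\xi$. To see this, first insert a smooth cutoff. By (10), each resulting integrand is a polynomially bounded function times $1$ or $\dot y$, so dominated convergence removes the cutoff.

Because $\dot y$ is orthogonal to $\mathcal A1=\xi$, we may subtract the mean of $\psi$ in the last term. The Gaussian Poincaré inequality $\|\psi-\langle\psi\rangle\|\le\|\psi'\|$ then gives

$$2|\langle\dot y,\mathcal A\psi\rangle|\le2\sqrt2\,\|\dot y\|\,\|\psi'\|\le\frac{\|\psi'\|^2}{r^2}+2r^2\|\dot y\|^2 .$$

By (7) and Jensen's inequality, $\ln\hat\rho=\ln\langle e^\psi\rangle\ge\langle\psi\rangle$ at time $\theta$. Every protocol therefore obeys

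$$\ln\frac1{\hat\rho}\le\int_0^\theta\frac{dt}{r^2}+2\int_0^\theta r^2\|\dot y\|^2dt . \tag{14}$$

The controller can forget by being narrow or by changing shape. It remains to compare the prices of the two.

*Rescaling.* We use the Appell change of variables

$$\ell=s_i+(s_f-s_i)t/\theta,\qquad dw=\frac{dt}{\Theta\ell^2},\qquad r=\ell R,\qquad ry=\ell P .$$

Then $0\le w\le1$, with $R=1$ and $P=0$ at both ends. Writing $w$ derivatives as subscripts, let

$$A=\int_0^1R_w^2\,dw,\qquad B=\int_0^1\|P_w\|^2dw,\qquad K=\int_0^1\frac{R_w^2}{R^2}\,dw .$$

Since $\ddot\ell=0$, any path $f$ satisfies $\|\partial_t(\ell f)\|^2=\partial_t(\ell\dot\ell\|f\|^2)+\ell^2\|\dot f\|^2$. Taking $f=R\xi+P$ in (3) gives

$$\theta\Sigma\ge\mathcal W^2+s_is_f(A+B). \tag{15}$$

The last term of (14) equals $(2/\Theta)\int\|P_w-R_wP/R\|^2dw$, and $\|P\|\le\sqrt B/2$. So $\hat\rho\le\rho$ implies

$$\Lambda\le\Theta\int_0^1\frac{dw}{R^2}+\frac{\mu B}{\Theta},\qquad\mu=2\big(1+\tfrac12\sqrt K\big)^2 . \tag{16}$$

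We must show that $A+B\ge a(\alpha)$. Suppose not. Then $A=a(\beta)$ for some $\beta<\alpha$, and $B<a(\alpha)-a(\beta)$. By the Cauchy–Schwarz inequality,

$$R\ge R_*(\beta):=1-\tfrac12\sqrt{a(\beta)}>0 .$$

*The most that narrowing can do.* Paths with $R(0)=R(1)=1$ and $\int R_w^2\le a(\beta)$ form a compact set in the uniform norm, so one of them maximizes $\int R^{-2}$. For $\beta>0$ it saturates the constraint and solves $R_{ww}=\lambda/R^3$ with $\lambda>0$. Then $(R^2)_{ww}=2(R_w^2+\lambda/R^2)$ is a positive constant. Hence, for some $b\in(0,\pi)$,

$$R^2=1-4\sin^2(b/2)\,w(1-w),\qquad\int_0^1R_w^2\,dw=a(b),\qquad\int_0^1\frac{dw}{R^2}=g(b). \tag{17}$$

Saturation forces $b=\beta$. Thus $\int R^{-2}\le g(\beta)$, which also holds for $\beta=0$. Inserting this in (16) gives

$$\Theta^2[g(\alpha)-g(\beta)]<\mu\,[a(\alpha)-a(\beta)]. \tag{18}$$

Each condition in (13) contradicts (18). In both cases we use $d(b):=4-a(b)$, which satisfies $R_*(b)\ge d(b)/8$.

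*Condition (i).* The bound $K\le A/R_*^2$ gives $\mu\le2/R_*(\beta)^2$. We have

$$d(b)=[b+2\cot(b/2)]\sin b\ge\pi\sin b .$$

In addition, the symmetric V-shaped path with $\int R_w^2=a(b)$ has $\int R^{-2}=1/R_*(b)$, so $1/R_*(b)\le g(b)$. For $\beta\le b\le\alpha$, these facts give

$$\frac{\sin b}{R_*(\beta)}\le\frac{\sin b}{R_*(b)}\le\min(\alpha,8/\pi).$$

Therefore $\mu\le\Theta^2/\sin^2b=\Theta^2\,dg/da$. Integrating over $a$ contradicts (18).

*Condition (ii).* Let $R_0=\min R$. Every level between $R_0$ and 1 is crossed at least twice, and $R_w^2+A\ge2\sqrt A\,|R_w|$. With $R_*=R_*(\beta)$,

$$\begin{aligned}K&\le\frac{2A}{R_0^2}-\int_0^1(R_w^2+A)\Big(\frac1{R_0^2}-\frac1{R^2}\Big)dw\\&\le\frac{2A}{R_0^2}-4\sqrt A\int_{R_0}^1\Big(\frac1{R_0^2}-\frac1{R^2}\Big)dR\\&=4\sqrt A\,\Big(\frac2{R_0}-\frac{R_*}{R_0^2}-1\Big)\le4\sqrt A\,\Big(\frac1{R_*}-1\Big)=\frac{2A}{R_*}.\end{aligned}$$

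Consequently,

$$\mu\le\frac2{R_*}\big[\sqrt{R_*}+\sqrt2\,(1-R_*)\big]^2\le\frac{81}{16R_*}\le\frac{81}{2d(\beta)} .$$

The product $g(b)\,d(b)$ increases, because its derivative with respect to $a$ is $(2+2\cos b)/\sin^2b$. It follows that

$$\Theta^2[g(\alpha)-g(\beta)]\ge\Theta^2g(\alpha)\Big[1-\frac{d(\alpha)}{d(\beta)}\Big]=\frac{\Theta\Lambda}{d(\beta)}\,[a(\alpha)-a(\beta)] .$$

This again contradicts (18), and the lower bound in (12) is proved.

### D. Minimum additional work for slow updates

Now let $Q_i$ and $Q_f$ be any regular maps. Define

$$C[Q]=\sup_\chi\langle\chi^2Q'^2\rangle=\sup_{\chi,\zeta}L_{\chi\zeta}[Q],\qquad L_{\chi\zeta}[Q]=2\langle Q,\mathcal A(\zeta\chi)\rangle-\|\zeta\|^2 . \tag{19}$$

Here $\chi$ and $\zeta$ are smooth with compact support, and $\|\chi\|^2+\|\chi'\|^2=1$. The second form defines $C\in[0,\infty]$ for every square-integrable $Q$. Its square root is a seminorm that vanishes only on constants.

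For a function $f(z)$ we have $\langle\mathcal A\chi,f(Q)\rangle=\langle\chi Q',\partial_zf(Q)\rangle$, and the functions $\mathcal A\chi$ are dense among centered functions of unit norm. Hence $C$ is the best constant in $\mathrm{Var}\,f\le C\,\mathbb E[(\partial_zf)^2]$. Physically, it is the longest relaxation time in the potential $-\ln p$.

We will show that, for every forgetting rate $\gamma>0$,

$$\boxed{\ \lim_{\theta\to\infty}\theta\,\Sigma_{\min}(e^{-\gamma\theta})=\inf\Big\{\int_0^1\|Q_w\|^2dw:\ \int_0^1\frac{dw}{C[Q]}\ge\gamma\Big\}\ } \tag{20}$$

In this subsection $w=t/\theta$. The infimum runs over polygons from $Q_i$ to $Q_f$ with regular vertices, and we call $\int\|Q_w\|^2dw$ the action. We do not assume that the protocols in (5) vary slowly.

For the lower bound, take protocols with $\theta\to\infty$, $\hat\rho\le e^{-\gamma\theta}$, and $\theta\Sigma\to S<\infty$. Their actions are bounded. A subsequence therefore converges weakly to a path $\bar Q$ of nondecreasing maps with action at most $S$, and each $L_{\chi\zeta}[Q]$ converges uniformly in $w$. We need polygons that meet the constraint in (20) with action arbitrarily close to that of $\bar Q$, or smaller.

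Suppose first that $\bar Q$ is constant in $\xi$ at some time. Its action is then at least $\Delta m^2+(s_i+s_f)^2$. Move the mean uniformly, take the centered map straight to $\epsilon\xi$, rest there for a time $\gamma\epsilon^2$, and continue straight to the end at the same speed. This polygon meets the constraint because $C[\epsilon\xi]=\epsilon^2$. Its action tends to the stated value as $\epsilon\to0$. We may therefore assume that $C[\bar Q]>0$ throughout.

*The limit path meets the constraint.* Let $\Omega=2\zeta\chi Q'-\zeta^2$, so that $\langle\Omega\rangle=L_{\chi\zeta}[Q]$. Averaging (9) gives

$$\langle\Omega\dot\psi\rangle\ge\langle\chi^2\psi'^2-2\chi\chi'\psi'-\chi^2\rangle\ge-1 .$$

Split $\psi=\psi_0+\tilde\psi$, where $\psi_0=\psi(0,t)$ is nonincreasing. On a time interval of length $\Delta t$ on which $L_{\chi\zeta}[Q]\ge L_0>0$, we obtain

$$-L_0\,\Delta\psi_0\le\Delta t+\Delta\langle\Omega\tilde\psi\rangle-2\int\langle\dot Q,\mathcal A(\zeta\chi\tilde\psi)\rangle\,dt . \tag{21}$$

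The last two terms are bounded independently of $\theta$. This follows from (10), one integration by parts, and $\int\|\dot Q\|dt\le\sqrt{\theta\Sigma}$.

Choose a countable family of the functionals $L_{\chi\zeta}$ with supremum $C$. Let $C_j(w)$ be the largest of the first $j$, evaluated on $\bar Q$. These functions are continuous and increase to $C[\bar Q]$. By compactness, they are positive on $[0,1]$ for large $j$.

Cut $[0,1]$ into short intervals. On each, apply (21) with the functional that is largest at its left end, and sum the resulting bounds on $-\Delta\psi_0$. Then let $\theta\to\infty$, refine the partition, and let $j\to\infty$, in this order. The result is

$$\limsup\frac{-\psi_0(\theta)}{\theta}\le\int_0^1\frac{dw}{C[\bar Q]} .$$

Concavity gives $M(\xi,\theta)\ge2M(0,\theta)\min(u,1-u)$. So (7) implies $\psi_0(\theta)\le\ln\hat\rho+\text{const}$, and hence $\int dw/C[\bar Q]\ge\gamma$.

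*Approximation by a polygon.* Each of the following steps raises the action by an arbitrarily small amount at most.

1. Multiply the centered part of $\bar Q$ by $1-\epsilon w(1-w)$. This makes the constraint strict.
2. By Lusin's theorem, the bounded function $1/C$ is continuous on a compact set $E$ of times with nearly full measure. Inscribe a polygon whose interior vertices lie at times in $E$. Choose them so that all segments are short, apart from some of small total duration. By convexity of $C$, the value of $1/C$ on a segment is at least the smaller of its two end values. By uniform continuity on $E$, the corresponding lower sum still exceeds $\gamma$.
3. At an interior vertex with $C<\infty$, the slope $Q'$ is locally square integrable. Set it to zero outside a large interval, mollify it, and add a small positive constant. The result is regular. Truncation cannot raise $\sqrt C$, and the constant raises it only slightly. Mollification also changes it only slightly, because the allowed $\chi$ are uniformly bounded on bounded intervals. At a vertex with $C=\infty$, use any nearby regular map.

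This proves the lower bound in (20). If $S=\mathcal W^2$, then $\bar Q$ is the straight path. So (20) strictly exceeds the Wasserstein value precisely when $\gamma$ exceeds $\int dw/C$ along that path.

### E. Minimum additional work for fast updates

Let $D=\mathbb E[(Z_\theta-Z_0)^2]$ be the mean squared displacement that the rule demands. We show that every protocol satisfies, at every duration,

$$\boxed{\ \sqrt\Sigma\ \ge\ \sqrt{\frac{2D-\mathcal W^2}{\theta}}-\sqrt2-\sqrt{2\ln\Big(1+\frac{s_i^2}{2\theta}\Big)}\ } \tag{22}$$

Since $D\ge\mathcal W^2$, this says that in a fast update, squared displacement beyond the transport minimum is charged twice.

Let $\hat z=m_i+s_ih$ be the best estimate of $Z_0$ given $Z_t$. Using $\mathbb E[Z_0Z_t]=\langle\hat z,Q\rangle$, we can write

$$\Psi(t):=2\,\mathbb E[(Z_t-Z_0)^2]-\|Q-Q_i\|^2=\|Q+Q_i-2\hat z\|^2+4\langle\hat z,Q_i-\hat z\rangle .$$

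The last term is nonnegative. Indeed, $\|\hat z\|^2=\mathbb E[Z_0\hat z]$, and this is at most $\langle Q_i,\hat z\rangle$ by the rearrangement inequality, since $Q_i$ and $\hat z$ are both nondecreasing.

Next, integration by parts gives

$$\frac d{dt}\mathbb E[Z_0Z_t]=\mathbb E[\hat zF]=\langle\hat z,\dot Q\rangle-\mathbb E[\partial_z\hat z].$$

Let $U=s_i^2(1-\|h\|^2)$ be the mean squared error of $\hat z$. By (11), $\dot U=2\,\mathbb E[(\partial_z\hat z)^2]$. Therefore

$$\dot\Psi=2\langle Q+Q_i-2\hat z,\dot Q\rangle+4\,\mathbb E[\partial_z\hat z]\le2\sqrt\Psi\,\|\dot Q\|+2\sqrt{2\dot U}.$$

Because $U\le\mathbb E[(Z_t-Z_0)^2]\le\Psi$,

$$\frac d{dt}\sqrt{\Psi+2\theta}\le\|\dot Q\|+\sqrt{\frac{2\dot U}{U+2\theta}} .$$

Integrating, applying the Cauchy–Schwarz inequality to both terms, and using $U\le s_i^2$ proves (22).

Suppose the two distributions have the same shape, meaning $Q_{i,f}=m_{i,f}+s_{i,f}\,n(\xi)$ with $\langle n\rangle=0$ and $\|n\|=1$. Then $D=\mathcal W^2+2s_is_f(1-\hat\rho)$, and (22) gives the lower bound in

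$$\lim_{\theta\to0}\theta\,\Sigma_{\min}(\rho)=\mathcal W^2+4s_is_f(1-\rho). \tag{23}$$

### F. Protocols reaching the minimum

In all three cases the mean $m(t)$ can be moved uniformly.

*Gaussian states.* Take

$$V_\mathrm{c}=\frac12\Big(\frac1{r^2}-\frac{\dot r}r\Big)(z-m)^2-\dot mz,\qquad r^2=\ell^2-4s_is_f\sin^2(\alpha/2)\,\frac{t(\theta-t)}{\theta^2}. \tag{24}$$

By (4), this produces $Q=m+r\xi$, which is the path (17) with $b=\alpha$. Its dissipation is the right side of (12). Equation (8) gives $\psi=-\int dt/r^2$, so $\hat\rho=e^{-\Theta g(\alpha)}=\rho$. The choice $\alpha=0$ is the transport protocol, with $\hat\rho=e^{-\Theta}$.

The dynamics are linear, so $Z_0$ and $Z_\theta$ are jointly Gaussian and the protocol implements the rule (6) exactly. Under (13), Eq. (12) is therefore also the minimum dissipation of that fully specified rule.

*Slow updates.* Traverse any polygon allowed in (20) in time $\theta$. Equation (11) gives $d\|h\|^2/dt\le-2\|h\|^2/C$, so $\hat\rho\le\|h(\cdot,\theta)\|\le e^{-\gamma\theta}$. Since $\theta\Sigma$ equals the polygon's action, this completes the proof of (20).

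*Fast updates.* Here we squeeze only part of the distribution. Let $n_c$ be $n$ with its values on $[-c,c]$ replaced by their $\varphi$-weighted average. As $c$ grows, $\|n_c\|^2$ falls continuously from 1 to 0. Choose $c$ so that $\|n_c\|^2=\langle n_c,n\rangle=\rho$.

Move the centered map at constant speed along the polygon

$$s_in\ \to\ \frac{2s_is_f}{s_i+s_f}\,n_c\ \to\ s_fn .$$

Because $n_c$ and $n-n_c$ are orthogonal, its squared length is $(s_f-s_i)^2+4s_is_f(1-\rho)$. To obtain a protocol, replace the middle vertex by a nearby regular map with slope $\epsilon$ on $[-c,c]$, and rest there from time $t_0$ to $t_0+\epsilon$. As $\epsilon\to0$, the product $\theta\Sigma$ tends to the right side of (23).

It remains to bound $\hat\rho$. The profile $M_c=\int_\xi^\infty n_c\varphi\,d\xi$ equals $M(\cdot,0)$ outside $[-c,c]$ and is linear in $u$ inside. Choose $\kappa$ with $M(\cdot,0)\le\kappa\varphi$ on $[-c,c]$. During the rest, the function

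$$M_c+\kappa\varphi\,e^{-(t-t_0)/\epsilon^2}$$

solves (8) on this interval. Since $M$ never increases, this function dominates $M$ at $t=t_0$ and at $\xi=\pm c$. The maximum principle then gives $M(\cdot,\theta)\le M_c+\kappa\varphi e^{-1/\epsilon}$ everywhere.

By (7), $\hat\rho\le\rho+O(e^{-1/\epsilon})$. Starting from a slightly smaller $\rho$ proves

$$\theta\,\Sigma_{\min}(\rho)\le\mathcal W^2+4s_is_f(1-\rho)\qquad\text{for every }\theta. \tag{25}$$

This establishes (23) and shows that the factor 2 in (22) cannot be raised.

Equations (12), (20), (22), and (23), with these protocols, are the main results of this paper. Through Eq. (2), they give the work that the controller needs beyond the conditional-entropy term of [4].

## III. Example feedback process

### A. Model description

The engine of [4] holds a particle in a unit harmonic trap and recenters the trap after each sampling period $t_\mathrm{s}$, with Gaussian error $\sigma$. We give it the recursive rule (6) with $m_f=x_k$ and $s_f=\sigma$.

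The distribution $p(z_k|x_k)$ does not depend on $\rho$. The joint distributions of particle and trap before and after each update are therefore those computed in [4]. After many cycles, the mean square of $\Delta m$ vanishes and

$$s_i^2=1+(\sigma^2-1)e^{-2t_\mathrm{s}} .$$

The extracted work is $(s_i^2-\sigma^2)/2$ per cycle. The bound of [4] is $\ln(s_i/\sigma)$, and the Wasserstein correction is $(s_i-\sigma)^2/\theta$. None of these depends on $\rho$.

### B. Additional work and efficiency

Under (13), the minimum additional work is

$$W^{\rm add}_{k,\min}=\ln\frac{s_i}\sigma+\frac{(s_i-\sigma)^2+s_i\sigma\,a(\alpha)}{\theta}. \tag{26}$$

Take the values $t_\mathrm{s}=0.3$ and $\sigma^2=0.1$ used in [4], together with $\theta=1$. Then $\Theta\approx4.45$, so (26) holds for all $\rho$. The transport protocol dissipates $0.156$ and retains $\rho\approx0.012$. Reaching $\rho\approx9\times10^{-4}$, which corresponds to $\alpha=\pi/2$, requires a dissipation of $0.253$.

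The gap is wider for fast updates. At $\rho=1/2$, Eq. (23) gives $\Sigma_{\min}\simeq0.606/\theta$, almost four times the Wasserstein value $0.156/\theta$. For harmonic protocols $B=0$ in (16), so (24) is the best of them at every duration. It has $\alpha\to\pi$ in this limit and dissipates about $1.056/\theta$. A fast controller therefore benefits from an anharmonic potential, even when its initial and final states are Gaussian.

The new term also changes the efficiency, the ratio of extracted to additional work. Both earlier bounds allow this ratio to approach 1 as $\sigma\to1$. Now fix $\theta>8\sqrt2/\pi$ and $\rho<e^{-\theta}$. The extracted work vanishes in that limit, while (26) tends to $a(\alpha)/\theta>0$. The efficiency of such a rule therefore tends to 0.

## IV. Discussion

The Wasserstein bound [8,9] is the true minimum when the controller may retain whatever the transport protocol leaves in it. For Gaussian states, this is a correlation $e^{-\Theta}$. A rule that retains less must drive the controller through a detour, and our results give the price of that detour. At fixed $\rho$ and $\theta\to\infty$, no detour is needed and the bound of [4] is recovered.

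The Gaussian result also has an information-theoretic form. Since $Z_0$ is Gaussian,

$$I[Z_k;Z_{k-1}|X_k=x]\ge-\tfrac12\ln(1-\hat\rho^2),$$

with equality for (24). Under (13), Eq. (12) is thus also the least dissipation at a given amount of retained information.

Some restriction such as (13) is necessary, because (25) undercuts (12) as $\theta\to0$ at fixed $\rho$. We do not claim that the constants in (13) are optimal. Outside that range, (16) and (22) bound $\Sigma_{\min}$ from below, and (24) and (25) bound it from above. We have not located the crossover between harmonic and anharmonic optima. Equations (20) and (23) are exact for the correlation constraint (5), and are lower bounds for a rule whose whole transition probability is prescribed.

As in [4], we assumed that the system is frozen during the update and that the potential can be shaped freely. The system may have any dimension. The controller must be one-dimensional, because the lower bounds rest on the monotonicity of $h$, and the corresponding problem for several controller coordinates is not addressed here.

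## V. Conclusion

At finite speed, the work of a controller update depends on how much of the old controller state the feedback rule keeps. We found this dependence exactly for linear Gaussian rules in the range (13), for general distributions in the slow limit, and for distributions of equal shape in the fast limit. In each case, a rule that retains less than the transport protocol does costs strictly more than both the conditional-entropy bound and its optimal-transport refinement.
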